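\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\md}{\mathsf{D}}
\DeclareMathOperator{\MVal}{MVal}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\setkomafont{title}{\normalfont\Large}
\title{The range of the Brunn--Minkowski inequality for Minkowski valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
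\maketitle
\begin{abstract}
The Brunn--Minkowski inequality for the $i$th intrinsic volume of a rigid motion compatible Minkowski valuation of degree $j$ is known to hold for $j=1$ and for $i\le j+1$. It is shown to fail for all other pairs $(i,j)$, even for valuations arbitrarily close to the projection body operators. For monotone Minkowski valuations and for the mean section operators, the inequality is established for every $i$, together with its equality cases. In the monotone case it is derived from an inclusion of convex bodies, which is also shown to characterize monotonicity.
\end{abstract}

\section{Introduction}

Let $\K(\R^n)$, $n\ge 3$, denote the space of convex bodies in $\R^n$ with the Hausdorff metric $d_H$. A map $\Phi:\K(\R^n)\rightarrow\K(\R^n)$ is called a Minkowski valuation if
\begin{align*}
	\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)
\end{align*}
whenever $K\cup L$ is convex. The systematic study of these maps was initiated by Ludwig \cite{Ludwig}. For $1\le j\le n-1$, we write $\MVal_j$ for the set of Minkowski valuations that are continuous, translation invariant, $\SO(n)$-equivariant, and homogeneous of degree $j$. The best known example is the projection body operator $\Pi_j$ of order $j$, whose support function is
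\begin{align*}
	h_{\Pi_jK}(u)=\frac12\int_{S^{n-1}}|\langle u,x\rangle|\,dS_j(K,x),
\end{align*}
where $S_j(K)$ is the $j$th area measure. This article is concerned with the inequalities
\begin{align}
	\label{eq:BM}
	V_i(\Phi(K+L))^{\frac{1}{ij}}\ge V_i(\Phi K)^{\frac{1}{ij}}+V_i(\Phi L)^{\frac{1}{ij}}\quad\text{for all}~K,L\in\K(\R^n),
\end{align}
where $\Phi\in\MVal_j$ and $V_i$ is the $i$th intrinsic volume. They originate in the following result.
\begin{theorem}[Lutwak \cite{Lutwak93}]
	The operator $\Pi_j$ satisfies \eqref{eq:BM} for every $1\le i\le n$.
\end{theorem}
Schuster \cite{Schuster06} extended this to all valuations of degree $n-1$ and the operators of lower degree derived from them. The case $i=j+1$ was then obtained by Schuster \cite{Schuster10} for even valuations and by Alesker, Bernig, and Schuster \cite{ABS} in general. The largest range that is available without assumptions on $\Phi$ is the following.
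\begin{theorem}[Parapatits--Schuster \cite{PS}]
	\label{theorem:PS}
	Every $\Phi\in\MVal_j$ satisfies \eqref{eq:BM} for $1\le i\le j+1$.
\end{theorem}
For $j=1$, the operator $\Phi$ is Minkowski additive, so \eqref{eq:BM} holds for all $i$. This leaves the question whether Lutwak's full family of inequalities holds for every $\Phi\in\MVal_j$, $2\le j\le n-2$. To our knowledge, the strongest result in this direction is due to Berg, Parapatits, Schuster, and Weberndorfer \cite{BPSW}. They proved \eqref{eq:BM} under the assumption that the generating function of $\Phi$ (see Section \ref{section:Zonal}) also generates a Minkowski valuation of degree $i-1$. For $i=n$, this requires the generating function to be continuous.\\

It has since become clear that singular generating functions are a basic feature of the theory. Dorrek \cite{Dorrek} constructed elements of $\MVal_1$ that are not monotone, even up to translations. The admissible singularities of zonal valuations were determined by Knoerr \cite{KnoerrZonal} and by Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO}. Very recently, the monotone and the weakly monotone Minkowski valuations were classified in \cite{CAM}. Here $\Phi$ is \emph{monotone} if $K\subset L$ implies $\Phi K\subset\Phi L$, and \emph{weakly monotone} if this holds up to a translation.

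\subsection{Main results}

Our first result answers the question above in the negative.
\begin{maintheorem}
	\label{maintheorem:Counterexample}
	Let $2\le j\le n-2$ and $\epsilon>0$. There exists an even valuation $\Phi\in\MVal_j$ with a smooth generating function such that
	\begin{align*}
		d_H(\Phi K,\Pi_jK)\le\epsilon V_j(K)\quad\text{for all}~K\in\K(\R^n),
	\end{align*}
	and such that \eqref{eq:BM} fails for every $j+2\le i\le n$.
\end{maintheorem}
Together with Theorem \ref{theorem:PS}, this determines the exact range of the inequality.
\begin{maincorollary}
	Let $1\le j\le n-1$ and $1\le i\le n$. Inequality \eqref{eq:BM} holds for all $\Phi\in\MVal_j$ if and only if $j=1$ or $i\le j+1$.
\end{maincorollary}
The failure is caused by a lack of monotonicity. For monotone valuations we obtain a statement about the bodies themselves, which does not involve any intrinsic volume.
\begin{maintheorem}
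	\label{maintheorem:Inclusion}
	Let $2\le j\le n-1$. The following are equivalent for $\Phi\in\MVal_j$:
	\begin{enumerate}
		\item $\Phi$ is monotone.
		\item For all $K,L\in\K(\R^n)$ with interior points there exists $\tau\in(0,1)$ such that
		\begin{align}
			\label{eq:Inclusion}
			(1-\tau)^{1-j}\,\Phi K+\tau^{1-j}\,\Phi L\subset\Phi(K+L).
		\end{align}
	\end{enumerate}
\end{maintheorem}
We also treat the mean section operators $M_k$, $2\le k\le n-1$, of Goodey and Weil \cite{GW92}. They are defined by
\begin{align*}
	h_{M_kK}(u)=\int_{A(n,k)}h_{K\cap E}(u)\,dE,
\end{align*}
where $dE$ is the invariant measure on the space of affine $k$-planes and $h_\emptyset=0$. After moving the Steiner point of $M_kK$ to the origin, we may consider $M_k$ as an element of $\MVal_j$ for $j=n+1-k$. For these operators we prove \eqref{eq:Inclusion} up to a translation. This leads to the full family of Lutwak's inequalities in both cases.
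\begin{maintheorem}
	\label{maintheorem:BM}
	Let $2\le j\le n-1$, and let $\Phi\in\MVal_j$ be monotone or the mean section operator $M_{n+1-j}$. Then \eqref{eq:BM} holds for every $1\le i\le n$. More generally, for all $C_{i+1},\dots,C_n\in\K(\R^n)$, the function
	\begin{align*}
		K\mapsto V(\Phi K[i],C_{i+1},\dots,C_n)^{\frac{1}{ij}}
	\end{align*}
	is concave with respect to Minkowski addition. If $\Phi$ is not identically $\{0\}$ and $K,L$ have interior points, then equality holds in \eqref{eq:BM} if and only if $K$ and $L$ are homothetic.
\end{maintheorem}
Let us remark that for $k\ge3$, both $M_k$ and the monotone operator $K\mapsto M_kK+M_k(-K)$ have unbounded generating functions, compare \cite{GW14}. The volume inequality for these operators is therefore not covered by \cite{BPSW}. We do not know whether Theorem \ref{maintheorem:BM} extends to all weakly monotone valuations. For even valuations, the two notions of monotonicity coincide.

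\subsection{Plan of the article}

Our approach has a parallel in Knoerr's classification of unitarily invariant valuations on convex functions \cite{Knoerr}. There, the integral of a radial density against a Monge--Amp\`ere-type measure is controlled by the maximum of an integral transform of this density, going back to \cite{CLM}. The resulting bound is scale invariant, with an exponent that depends on the degree. The densities are then recovered from symmetric test functions adapted to an orthogonal decomposition, and the non-smooth case is reached by continuity. We use the spherical version of this transform in two ways.

For Theorem \ref{maintheorem:Counterexample}, the scale invariant bound allows us to add a bump of radius $\alpha$ with second derivatives of order $\alpha^{j+1-n}$ to a generating function, without losing convexity. The variation of $V_i(\Phi K)$ involves the area measure $S_{i-1}(\Phi K)$. If $K$ is the sum of a ball and a segment, this measure gives mass of order $\alpha^{n-i}$ to the bump. The product of these two quantities is unbounded exactly if $i\ge j+2$.

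For Theorem \ref{maintheorem:Inclusion}, monotonicity turns the transform into a support function, so each value $h_{\Phi K}(u)$ is a mixed volume. This alone is not sufficient, since sums of mixed volumes need not satisfy a Brunn--Minkowski inequality, see Remark \ref{remark:Sums}. However, any two directions are exchanged by a reflection, and we show that a positive combination of two mirror images is a single mixed volume in $\R^{n+1}$. Helly's theorem on the line then passes from two directions to all of them.\\

Section \ref{section:Preliminaries} collects the necessary background. Section \ref{section:Transform} discusses the integral transform. Theorems \ref{maintheorem:Inclusion} and \ref{maintheorem:BM} are proved in Section \ref{section:Monotone}, and Theorem \ref{maintheorem:Counterexample} is proved in Section \ref{section:Counterexample}.

\section{Preliminaries}
\label{section:Preliminaries}

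From now on we assume $2\le j\le n-1$ and set
\begin{align*}
	m:=n-1-j.
\end{align*}
We denote by $B$ the unit ball, by $\D_u:=B\cap u^\perp$ the disk orthogonal to $u\in S^{n-1}$, and by $\K^\infty_+$ the class of smooth convex bodies with positive curvature.

\subsection{Mixed volumes and mixed discriminants}

All facts in this subsection can be found in \cite{Schneider}. If $h$ is of class $C^2$ near $x\in S^{n-1}$, then $D^2h(x)$ denotes the Hessian of the $1$-homogeneous extension of $h$, restricted to $x^\perp$. We set $\Box h:=\tr D^2h=\Delta_{S^{n-1}}h+(n-1)h$.

On any open set on which $h_{K_1},\dots,h_{K_{n-1}}$ are of class $C^2$, the mixed area measure $S(K_1,\dots,K_{n-1})$ has the density $\md(D^2h_{K_1},\dots,D^2h_{K_{n-1}})$, where $\md$ is the mixed discriminant. Its mass in a point $u$ is the $(n-1)$-dimensional mixed volume of the faces of the bodies in direction $u$, and thus vanishes if one of these faces is a point. The mixed volume
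\begin{align*}
	V(K_0,\dots,K_{n-1})=\frac1n\int_{S^{n-1}}h_{K_0}\,dS(K_1,\dots,K_{n-1})
\end{align*}
is symmetric and monotone, and it extends multilinearly to smooth functions on $S^{n-1}$. The total mass of $S_j(K)=S(K[j],B[m])$ is a positive multiple of $V_j(K)$.
\begin{theorem}[\cite{Schneider} Theorems 7.4.5 and 7.6.9]
	\label{theorem:GeneralBM}
	For $1\le k\le d$ and $C_{k+1},\dots,C_d\in\K(\R^d)$, the function $K\mapsto V(K[k],C_{k+1},\dots,C_d)^{1/k}$ is concave on $\K(\R^d)$. If $k\ge2$ and $K,L$ have interior points, then $V_k(K+L)^{1/k}=V_k(K)^{1/k}+V_k(L)^{1/k}$ holds only if $K$ and $L$ are homothetic.
\end{theorem}
Let $A$ be a symmetric matrix of size $n-1$, and let $X=\diag(x_a)$ and $Y=\diag(y_a)$. Comparing the coefficients of $pq^m$ in $\det(A+pX+qY)$ gives
\begin{align}
	\label{eq:Diagonal}
	\md(A[j-1],X,Y[m])=\frac{(j-1)!\,m!}{(n-1)!}\sum_{|S|=m+1}\Big(\sum_{a\in S}x_a\prod_{b\in S\setminus\{a\}}y_b\Big)\det A_{S^c},
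\end{align}
where $A_{S^c}$ is the principal submatrix obtained by deleting the indices in $S\subset\{1,\dots,n-1\}$.

\subsection{Zonal functions and generating functions}
\label{section:Zonal}

For $f\in C([-1,1])$, $u\in S^{n-1}$, and a measure $\nu$ on $S^{n-1}$, we write
\begin{align*}
	f_u(x):=f(\langle u,x\rangle),\qquad (\nu*f)(u):=\int_{S^{n-1}}f_u\,d\nu.
\end{align*}
Let $f$ be twice differentiable in $t=\langle u,x\rangle\in(-1,1)$. In an orthonormal basis of $x^\perp$ whose first vector is tangent to the meridian through $u$,
\begin{align}
	\label{eq:Radii}
	D^2f_u(x)=\diag(\rho_1,\rho_2,\dots,\rho_2),\qquad \rho_2=f-tf',\quad \rho_1=(1-t^2)f''+\rho_2.
\end{align}
For the disk $\D_u$, we have $\rho_1=0$ and $\rho_2=(1-t^2)^{-1/2}$. Consequently,
\begin{align}
	\label{eq:Disk}
	dS_l(\D_u,x)=\frac{n-1-l}{n-1}(1-\langle u,x\rangle^2)^{-\frac l2}dx\quad\text{for}~0\le l\le n-2,
\end{align}
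while $S_{n-1}(\D_u)$ consists of two equal point masses in $\pm u$.
\begin{theorem}[Schuster--Wannerer \cite{SW} Theorem 2]
	\label{theorem:SW}
	For every $\Phi\in\MVal_j$ there exists a zonal signed measure $\varrho$ on $S^{n-1}$ such that $h_{\Phi K}$ is the spherical convolution $S_j(K)*\varrho$ for all $K\in\K(\R^n)$.
\end{theorem}
If $h_{\Phi K}=S_j(K)*f$ for a function $f$, we call $f$ a \emph{generating function} of $\Phi$. Conversely, if $f$ is continuous and $S_j(K)*f$ is a support function for every $K$, then $f$ generates an element of $\MVal_j$.
\begin{corollary}
	\label{corollary:Smoothing}
	Let $\Phi\in\MVal_j$. Then $h_{\Phi K}\ge0$ for all $K$. Moreover, there exist $\eta^l,f^l\in C^\infty([-1,1])$, $l\in\mathbb{N}$, with $\eta^l\ge0$ such that for every $K\in\K(\R^n)$,
	\begin{align*}
		h_{\Phi K}*\eta^l=S_j(K)*f^l\quad\text{and}\quad \lim_{l\rightarrow\infty}h_{\Phi K}*\eta^l=h_{\Phi K}.
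	\end{align*}
\end{corollary}
\begin{proof}
	The measure $S_j(K)$ is centered, and zonal convolutions act on the spherical harmonics of degree one by a scalar. Thus the Steiner point of $\Phi K$ is the origin, so $0\in\Phi K$. For the second claim, take a smooth zonal approximate identity $(\eta^l)_l$ and set $f^l:=\varrho*\eta^l$.
\end{proof}

\subsection{Oscillating variations}

Let $K\in\K^\infty_+$ and $g,\phi\in C^\infty(S^{n-1})$. For small $|s|$, the function $h_K+s\phi$ is the support function of a body $K_s\in\K_+^\infty$. The symmetry of mixed volumes implies
\begin{align}
	\label{eq:FirstVariation}
	\frac{d}{ds}\Big|_0\int_{S^{n-1}}g\,dS_j(K_s)&=j\int_{S^{n-1}}\phi\,\md(D^2h_K[j-1],D^2g,I[m])\,dx,\\
	\label{eq:SecondVariation}
	\frac{d^2}{ds^2}\Big|_0\int_{S^{n-1}}g\,dS_j(K_s)&=nj(j-1)V(\phi,\phi,K[j-2],g,B[m]).
\end{align}
The idea of using rapidly oscillating variations to derive monotonicity from a Brunn--Minkowski inequality is due to Colesanti, Hug, and Saor\'in G\'omez \cite{CHS}. We need it in the following form.
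\begin{lemma}
	\label{lemma:Oscillation}
	Assume that there are $x_0\in S^{n-1}$ and $\xi\in x_0^\perp$ with
	\begin{align*}
		\md(\xi\otimes\xi,D^2h_K(x_0)[j-2],D^2g(x_0),I[m])<0.
	\end{align*}
	Then there exists a sequence $(\phi_k)_k$ in $C^\infty(S^{n-1})$ that converges uniformly to $0$ and satisfies
	\begin{align*}
		\lim_{k\rightarrow\infty}V(\phi_k,\phi_k,K[j-2],g,B[m])>0.
	\end{align*}
\end{lemma}
\begin{proof}
	Let $\xi_x$ be the projection of $\xi$ onto $x^\perp$, and set $a(x):=\md(\xi_x\otimes\xi_x,D^2h_K[j-2],D^2g,I[m])$. Choose a smooth function $\chi\not\equiv0$ supported in $\{a<0\}$, and let $\phi_k(x):=k^{-1}\chi(x)\cos(k\langle\xi,x\rangle)$. Then $D^2\phi_k=-k\chi\cos(k\langle\xi,x\rangle)\,\xi_x\otimes\xi_x+O(1)$, so
	\begin{align*}
		nV(\phi_k,\phi_k,K[j-2],g,B[m])=-\int_{S^{n-1}}\chi^2a\cos^2(k\langle\xi,x\rangle)\,dx+O(k^{-1}).
	\end{align*}
	By the Riemann--Lebesgue lemma, this converges to $-\frac12\int\chi^2a\,dx>0$.
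\end{proof}

\section{An integral transform for zonal functions}
\label{section:Transform}

For $f\in C([-1,1])$ and $m\ge1$, define $\mathcal{R}^mf\in C([-1,1])$ by
\begin{align*}
	\mathcal{R}^mf(t):=(1-t^2)^{\frac m2}f(t)+mt\int_0^tf(r)(1-r^2)^{\frac m2-1}dr,
\end{align*}
and set $\mathcal{R}^0f:=f$. This is the spherical counterpart of the transform in \cite[Section 3.2]{Knoerr}. The identity below is due to Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO}. We include a short proof, since we also need the convexity criterion it contains.
\begin{proposition}
	\label{proposition:Transform}
	Let $f\in C^\infty([-1,1])$ and $u\in S^{n-1}$. For every $K\in\K(\R^n)$,
	\begin{align}
		\label{eq:Transform}
		\int_{S^{n-1}}f_u\,dS_j(K)=\int_{S^{n-1}}(\mathcal{R}^mf)_u\,dS(K[j],\D_u[m]).
	\end{align}
	If the functions in \eqref{eq:Radii} satisfy $\rho_2\ge0$ and $\rho_1+m\rho_2\ge0$, then $(\mathcal{R}^mf)_u$ is a support function.
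\end{proposition}
\begin{proof}
	Let $\tilde\rho_1,\tilde\rho_2$ denote the functions in \eqref{eq:Radii} for $\mathcal{R}^mf$. Differentiation gives
	\begin{align}
		\label{eq:TransformRadii}
		\tilde\rho_1=(1-t^2)^{\frac m2}(\rho_1+m\rho_2),\qquad\tilde\rho_2=(1-t^2)^{\frac m2}\rho_2.
	\end{align}
	Assume first that both are non-negative. The $1$-homogeneous extension of $(\mathcal{R}^mf)_u$ is then continuous on $\R^n$ and locally convex on $\R^n\setminus\R u$. Since $n\ge3$, every segment is a limit of segments that miss $\R u$. Thus the extension is convex, so it is the support function of a convex body $L_u$.

	We claim that for every symmetric $A$, away from $\pm u$,
	\begin{align}
		\label{eq:Pointwise}
		\md(A[j-1],D^2f_u,I[m])=\md(A[j-1],D^2h_{L_u},D^2h_{\D_u}[m]).
	\end{align}
	Expand both sides using \eqref{eq:Diagonal}. If $1\in S$, the inner sums are $\rho_1+m\rho_2$ and $(1-t^2)^{-m/2}\tilde\rho_1$. If $1\notin S$, they are $(m+1)\rho_2$ and $(m+1)(1-t^2)^{-m/2}\tilde\rho_2$. Thus \eqref{eq:Pointwise} follows from \eqref{eq:TransformRadii}.

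	Let $K\in\K^\infty_+$. As $j\ge2$, the measure $S(K[j-1],L_u,\D_u[m])$ has no mass in $\pm u$. Hence \eqref{eq:Pointwise} and the symmetry of mixed volumes imply
	\begin{align*}
		nV(K[j],L_u,\D_u[m])=\int_{S^{n-1}}h_K\,\md(D^2h_K[j-1],D^2f_u,I[m])\,dx=\int_{S^{n-1}}f_u\,dS_j(K).
	\end{align*}
	This is \eqref{eq:Transform}, and it extends to all convex bodies by continuity. For general $f$, write $f=(f+c)-c$, where the constant $c>0$ is so large that $f+c$ satisfies the two inequalities.
\end{proof}

The first consequence is the smooth case of the description of monotone valuations in \cite{CAM}.
\begin{corollary}
	\label{corollary:MonotoneZonal}
	Let $f\in C^\infty([-1,1])$. If $K\mapsto\int f_u\,dS_j(K)$ is monotone, then there exists a convex body $L_u$ such that
	\begin{align*}
		\int_{S^{n-1}}f_u\,dS_j(K)=nV(K[j],L_u,\D_u[m])\quad\text{for all}~K\in\K(\R^n).
	\end{align*}
\end{corollary}
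\begin{proof}
	Applying \eqref{eq:FirstVariation} to all $\phi\ge0$ shows that $\md(D^2h_K[j-1],D^2f_u,I[m])\ge0$ for every $K\in\K^\infty_+$. At a given point, $D^2h_K$ can be any positive definite matrix, so $\md(A[j-1],D^2f_u,I[m])\ge0$ for all positive semi-definite $A$. Take for $A$ a coordinate projection of rank $j-1$. Since $1\le j-1\le n-2$, its range may or may not contain the first basis vector. By \eqref{eq:Diagonal}, these two choices give $\rho_2\ge0$ and $\rho_1+m\rho_2\ge0$. Now apply Proposition \ref{proposition:Transform}.
\end{proof}

The second consequence is the scale invariant bound. It is a version of Firey's estimate \cite{Firey}, compare also \cite{KnoerrZonal} and \cite[Section 5]{Knoerr}.
\begin{corollary}
	\label{corollary:Caps}
	Let $m\ge1$. Every spherical cap $\mathcal{C}$ of radius $\alpha\le\frac12$ satisfies
	\begin{align*}
		S_j(K,\mathcal{C})\le2(2\alpha)^mS_j(K,S^{n-1})\quad\text{for all}~K\in\K(\R^n).
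	\end{align*}
\end{corollary}
\begin{proof}
	Choose a smooth function $0\le f\le1$ with $f(t)=1$ for $t\ge\cos\alpha$ and $f(t)=0$ for $t\le\cos2\alpha$. Then
	\begin{align*}
		\|\mathcal{R}^mf\|_\infty\le(2\alpha)^m+m\int_0^{2\alpha}\sin^{m-1}\theta\,d\theta\le2(2\alpha)^m.
	\end{align*}
	Since $\D_u\subset B$, the total mass of $S(K[j],\D_u[m])$ is at most $S_j(K,S^{n-1})$. The claim follows from \eqref{eq:Transform}, where $u$ is the center of $\mathcal{C}$.
\end{proof}

\section{Monotone Minkowski valuations and mean section operators}
\label{section:Monotone}

\subsection{Sums of two mirror images}

The lifting in the next proof is closely related to the shadow systems of Shephard \cite{Shephard}.
\begin{lemma}
	\label{lemma:Mirror}
	Let $\psi(K)=V(K[j],C_1,\dots,C_{n-j})$ for convex bodies $C_1,\dots,C_{n-j}$, and let $\sigma$ be the reflection in a linear hyperplane. For all $p,q\ge0$, the function
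	\begin{align*}
		K\mapsto\big(p\,\psi(K)+q\,\psi(\sigma K)\big)^{\frac1j}
	\end{align*}
	is concave on $\K(\R^n)$.
\end{lemma}
\begin{proof}
	Write $\R^n=\R^{n-1}\times\R$ such that $\sigma(x,y)=(x,-y)$. Consider the linear map $\iota:\R^n\rightarrow\R^{n+1}$, $\iota(x,y)=(x,y,-y)$, and the convex bodies
	\begin{align*}
		\tilde C_l:=\{(x,y_1,y_2)\in\R^{n+1}:(x,y_1)\in C_l,~(x,y_2)\in C_l\}.
	\end{align*}
	The projection along $e_{n+1}$ maps $\iota K$ onto $K$ and $\tilde C_l$ onto $C_l$. The projection along $e_n$ maps $\iota K$ onto $\sigma K$ and $\tilde C_l$ again onto $C_l$. Set $Z:=p[0,e_{n+1}]+q[0,e_n]$. The formula for mixed volumes involving a segment \cite[Theorem 5.3.1]{Schneider} implies
	\begin{align*}
		(n+1)V(\iota K[j],\tilde C_1,\dots,\tilde C_{n-j},Z)=p\,\psi(K)+q\,\psi(\sigma K).
	\end{align*}
	As $\iota$ is linear, the claim follows from Theorem \ref{theorem:GeneralBM} in dimension $n+1$.
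\end{proof}

\begin{proposition}
	\label{proposition:TwoDirections}
	Let $\Phi\in\MVal_j$ be monotone. For all $u,v\in S^{n-1}$ and $p,q\ge0$, the function $K\mapsto(p\,h_{\Phi K}(u)+q\,h_{\Phi K}(v))^{1/j}$ is concave.
\end{proposition}
\begin{proof}
	Let $f^l$ be as in Corollary \ref{corollary:Smoothing}, and set $\psi^l_u(K):=\int f^l_u\,dS_j(K)$. Since $\eta^l\ge0$, this valuation is monotone. By Corollary \ref{corollary:MonotoneZonal} it is a multiple of a mixed volume. Choose a reflection $\sigma$ with $\sigma u=v$. Area measures are $\mathrm{O}(n)$-equivariant, so $\psi_v^l(K)=\psi^l_u(\sigma K)$. Lemma \ref{lemma:Mirror} thus shows that $(p\,\psi^l_u+q\,\psi^l_v)^{1/j}$ is concave. Now let $l\rightarrow\infty$.
\end{proof}

\begin{remark}
	\label{remark:Sums}
	It is essential that the two summands are congruent. In $\R^4$, consider $\psi(K)=V(K,K,\D_{e_1},\D_{e_1})+V(K,K,[0,e_2],B)$. On coordinate boxes with side lengths $x_1,\dots,x_4$, this is the quadratic form
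	\begin{align*}
		a\,x_1(x_2+x_3+x_4)+b\,(x_1x_3+x_1x_4+x_3x_4)
	\end{align*}
	for certain $a,b>0$. Its Hessian has trace $0$ and determinant $a^2b^2>0$, and therefore has two positive eigenvalues. Thus $\psi^{1/2}$ is not concave.
\end{remark}

\subsection{Proof of the inclusion}

The convexity of $x\mapsto x^j$ implies for $a,b>0$ that
\begin{align}
	\label{eq:Minimum}
	\big(a^{\frac1j}+b^{\frac1j}\big)^j=\min_{0<\tau<1}\big((1-\tau)^{1-j}a+\tau^{1-j}b\big).
\end{align}
\begin{lemma}
	\label{lemma:Helly}
	Let $T\subset(0,\infty)^3$ be such that every positive linear combination $(a,b,c)$ of two elements of $T$ satisfies $c^{1/j}\ge a^{1/j}+b^{1/j}$. Then there exists $\tau\in(0,1)$ such that
	\begin{align*}
		(1-\tau)^{1-j}a+\tau^{1-j}b\le c\quad\text{for all}~(a,b,c)\in T.
	\end{align*}
\end{lemma}
\begin{proof}
	For $w=(a,b,c)\in(0,\infty)^3$, set $G_w(\tau):=(1-\tau)^{1-j}a+\tau^{1-j}b-c$. This function is linear in $w$, convex in $\tau$, and tends to $\infty$ at both ends of $(0,1)$. By \eqref{eq:Minimum}, the set $I_w:=\{G_w\le0\}$ is a non-empty compact interval whenever $w$ is a positive combination of two elements of $T$.

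	Assume that $I_w$ and $I_{w'}$ are disjoint for some $w,w'\in T$, and choose $\tau_0$ strictly between them. Then $G_w$ and $G_{w'}$ are positive in $\tau_0$, and their derivatives in $\tau_0$ are non-zero with opposite signs. Hence there is $\lambda>0$ such that the convex function $G_{w+\lambda w'}$ has a positive minimum in $\tau_0$. This is a contradiction. The intervals $I_w$, $w\in T$, thus intersect pairwise, so they have a common point by Helly's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:Inclusion}]
	Let $\Phi$ be monotone. The body $\Phi B$ is a ball centered at the origin. If its radius is zero, then $\Phi$ is identically $\{0\}$ and there is nothing to show. Otherwise, monotonicity and translation invariance imply $h_{\Phi K}>0$ whenever $K$ has interior points. By Proposition \ref{proposition:TwoDirections} and homogeneity, the set
	\begin{align*}
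		T=\{(h_{\Phi K}(u),h_{\Phi L}(u),h_{\Phi(K+L)}(u)):u\in S^{n-1}\}
	\end{align*}
	satisfies the assumption of Lemma \ref{lemma:Helly}. The conclusion of this lemma is \eqref{eq:Inclusion}.\\

	Conversely, assume that the second condition holds. Fix $u$ and $l$, and set $g:=f^l_u$ and $\psi(K):=\int g\,dS_j(K)$, using the notation of Corollary \ref{corollary:Smoothing}. Then $\psi\ge0$, and integrating \eqref{eq:Inclusion} against $\eta^l$ gives
	\begin{align*}
		(1-\tau)^{1-j}\psi(K)+\tau^{1-j}\psi(L)\le\psi(K+L).
	\end{align*}
	By \eqref{eq:Minimum}, $\psi^{1/j}$ is concave on $\K_+^\infty$. We claim that
	\begin{align}
		\label{eq:Elliptic}
		\md(\xi\otimes\xi,D^2h_K(x)[j-2],D^2g(x),I[m])\ge0\quad\text{for all}~K\in\K^\infty_+,~x\in S^{n-1},~\xi\in x^\perp.
	\end{align}
	Otherwise, let $\phi_k$ be given by Lemma \ref{lemma:Oscillation}, and let $P_k(s)$ be the value of $\psi$ on the body with support function $h_K+s\phi_k$. By \eqref{eq:FirstVariation} and \eqref{eq:SecondVariation}, $P_k'(0)$ tends to $0$, while $P_k''(0)$ has a positive limit. If $\psi(K)>0$, this contradicts the inequality $P_k(0)P_k''(0)\le P_k'(0)^2$, which follows from concavity. If $\psi(K)=0$, then the non-negative concave function $P_k^{1/j}$ vanishes near $0$, which is a contradiction as well.

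	Writing $D^2h_K(x)$ as a sum of forms $\xi\otimes\xi$, we deduce $\md(D^2h_K[j-1],D^2g,I[m])\ge0$ from \eqref{eq:Elliptic}. For $K\subset L$ in $\K^\infty_+$, \eqref{eq:FirstVariation} now shows that $s\mapsto\psi((1-s)K+sL)$ is non-decreasing on $[0,1]$. Every nested pair of convex bodies is a limit of such pairs, so $\psi$ is monotone. Letting $l\rightarrow\infty$, we see that $K\mapsto h_{\Phi K}(u)$ is monotone for every $u$.
\end{proof}

\subsection{Mean section operators}

The passage to $\R^{2n}$ in the next proof is the construction used by Schneider \cite{Schneider00} for mixed functionals and by Alesker \cite{Alesker} for the product of valuations.
\begin{proposition}
	\label{proposition:MeanSection}
	Let $k=n+1-j$, and let $K,L\in\K(\R^n)$ have interior points. Then $M_kK$ has interior points, and there exists $\tau\in(0,1)$ such that $M_k(K+L)$ contains a translate of $(1-\tau)^{1-j}M_kK+\tau^{1-j}M_kL$.
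\end{proposition}
\begin{proof}
	The width of $M_kK$ in a given direction is the integral of the widths of the sections $K\cap E$, so it is positive. This shows the first claim.

	Let $C\in\K(\R^n)$ have interior points, and let $\Delta:\R^n\rightarrow\R^{2n}$ be the diagonal embedding. Slicing along the second factor, we obtain for $r,s\ge0$
	\begin{align}
		\label{eq:Doubling}
		\vol_{2n}\big(\Delta K+(sC\times rB)\big)=\int_{\R^n}\vol_n\big((K\cap(x+rB))+sC\big)\,dx.
	\end{align}
	Consider the continuous valuation $\varphi(K'):=V(K',C[n-1])$, with $\varphi(\emptyset)=0$. The coefficient of $s^{n-1}$ on the right of \eqref{eq:Doubling} is $n\int\varphi(K\cap(x+rB))\,dx$. Hadwiger's general integral geometric theorem \cite[Theorem 5.1.2]{SchneiderWeil} states that, for suitably normalized measures,
	\begin{align*}
		\int_{\R^n}\varphi(K\cap(x+rB))\,dx=\sum_{l=0}^nr^lV_l(B)\int_{A(n,l)}\varphi(K\cap E)\,dE.
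	\end{align*}
	Comparing the coefficients of $s^{n-1}r^k$ in \eqref{eq:Doubling}, we find a constant $c_{n,k}>0$ such that
	\begin{align*}
		\psi_C(K):=V(M_kK,C[n-1])=c_{n,k}V\big(\Delta K[j],(C\times\{0\})[n-1],(\{0\}\times B)[k]\big).
	\end{align*}
	Thus $\psi_C^{1/j}$ is concave by Theorem \ref{theorem:GeneralBM}.

	The functional $\psi_C$ depends linearly on $S_{n-1}(C)$. By Minkowski's existence theorem, every positive combination of two such functionals is therefore of the same form. We may thus apply Lemma \ref{lemma:Helly} to the triples $(\psi_C(K),\psi_C(L),\psi_C(K+L))$, and obtain $\tau\in(0,1)$ with
	\begin{align*}
		V\big((1-\tau)^{1-j}M_kK+\tau^{1-j}M_kL,C[n-1]\big)\le V\big(M_k(K+L),C[n-1]\big)\quad\text{for all}~C.
	\end{align*}
	By Lutwak's containment theorem \cite{Lutwak98}, a convex body $A'$ contains a translate of $A$ if $V(A,C[n-1])\le V(A',C[n-1])$ for all $C$. The claim follows.
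\end{proof}

\subsection{Proof of the inequalities}

\begin{proof}[Proof of Theorem \ref{maintheorem:BM}]
	By continuity, we may assume that $K$ and $L$ have interior points. Theorem \ref{maintheorem:Inclusion} and Proposition \ref{proposition:MeanSection} provide $\tau\in(0,1)$ such that $\Phi(K+L)$ contains a translate of $p\,\Phi K+q\,\Phi L$, where $p=(1-\tau)^{1-j}$ and $q=\tau^{1-j}$. The functional $G(A):=V(A[i],C_{i+1},\dots,C_n)^{1/i}$ is monotone, translation invariant, $1$-homogeneous, and concave. Using \eqref{eq:Minimum}, we obtain
	\begin{align}
		\label{eq:Chain}
		\begin{split}
			G(\Phi(K+L))&\ge G(p\,\Phi K+q\,\Phi L)\ge p\,G(\Phi K)+q\,G(\Phi L)\\
			&\ge\big(G(\Phi K)^{\frac1j}+G(\Phi L)^{\frac1j}\big)^j.
		\end{split}
	\end{align}
	This proves the concavity, and in particular \eqref{eq:BM}.

	Homothetic bodies give equality in \eqref{eq:BM}. Conversely, assume that $\Phi$ is not identically $\{0\}$ and that equality holds. Then equality holds throughout \eqref{eq:Chain} for $G=V_i^{1/i}$. The bodies $\Phi K$ and $\Phi L$ have interior points, and $V_i$ is strictly monotone on such bodies. Thus $\Phi(K+L)$ is a translate of $p\,\Phi K+q\,\Phi L$. If $i\ge2$, then $\Phi K$ and $\Phi L$ are moreover homothetic by Theorem \ref{theorem:GeneralBM}. For every $i$, we therefore have
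	\begin{align*}
		\frac{G(\Phi K)}{G(\Phi L)}=\frac{V_1(\Phi K)}{V_1(\Phi L)}.
	\end{align*}
	As equality in the last step of \eqref{eq:Chain} only depends on this ratio, equality also holds throughout \eqref{eq:Chain} for $G=V_1$. By Hadwiger's characterization theorem, $V_1\circ\Phi$ is a positive multiple of $V_j$. Hence $V_j(K+L)^{1/j}=V_j(K)^{1/j}+V_j(L)^{1/j}$, so $K$ and $L$ are homothetic by Theorem \ref{theorem:GeneralBM}.
\end{proof}

\section{Construction of the counterexamples}
\label{section:Counterexample}

In this section we assume $2\le j\le n-2$, so $m\ge1$ and $n\ge4$. We write points of $S^{n-1}$ as $x=(x',x_n)$ and set $\D:=\D_{e_n}$.

\subsection{Concentrated generating functions}

Fix a smooth radial function $w$ on $\R^{n-1}$ with compact support in the open unit ball such that
\begin{align*}
	w(0)<0,\qquad w(y)\le0~\text{for}~|y|\le\tfrac12,\qquad w(y)\ge0~\text{for}~|y|\ge\tfrac12,\qquad\int_{\R^{n-1}}w\,dy=0.
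\end{align*}
These conditions imply for $2\le i\le n-1$ that
\begin{align}
	\label{eq:Sign}
	\int_{\R^{n-1}}w(y)|y|^{1-i}dy=\int_{\R^{n-1}}w(y)\big(|y|^{1-i}-2^{i-1}\big)dy<0.
\end{align}
Let $\beta$ be the Newtonian potential with $\Delta\beta=w$. It is smooth and radial, and it vanishes outside the unit ball because $w$ is radial with integral zero. For $0<\alpha<\frac14$, we define an even function $b^\alpha\in C^\infty([-1,1])$ by
\begin{align*}
	b^\alpha(x_n):=\alpha^{2-m}\beta\left(\frac{x'}{\alpha}\right),\quad x\in S^{n-1}.
\end{align*}
Then $b^\alpha_{e_n}$ is supported in $\{|x'|\le\alpha\}$, which is contained in the two caps of radius $2\alpha$ around $\pm e_n$. In the coordinates $x'$, the spherical Laplacian is $\sum_{a,b}(\delta_{ab}-x_ax_b)\partial_a\partial_b-(n-1)\sum_ax_a\partial_a$. Hence
\begin{align}
	\label{eq:Bump}
	|D^2b^\alpha_{e_n}|=O(\alpha^{-m}),\qquad\Box b^\alpha_{e_n}(x)=\alpha^{-m}\left(w\left(\frac{x'}{\alpha}\right)+O(\alpha^2)\right),
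\end{align}
uniformly on $S^{n-1}$. The following use of the cap estimate is similar to Dorrek's construction \cite{Dorrek} in degree one.
\begin{lemma}
	\label{lemma:Convexity}
	There exists $c>0$ such that for all $0<\alpha<\frac14$ and $K\in\K(\R^n)$,
	\begin{align*}
		\tfrac12S_j(K,S^{n-1})\,I\le D^2\big(S_j(K)*(1+cb^\alpha)\big)\le\tfrac32S_j(K,S^{n-1})\,I.
	\end{align*}
\end{lemma}
\begin{proof}
	We have $D^2(S_j(K)*b^\alpha)(u)=\int D^2b^\alpha_x(u)\,dS_j(K,x)$. The integrand is $O(\alpha^{-m})$ by \eqref{eq:Bump}, and it vanishes unless $x$ has distance at most $2\alpha$ from $u$ or $-u$. By Corollary \ref{corollary:Caps}, the integral is bounded by a multiple of $S_j(K,S^{n-1})$ that does not depend on $\alpha$, $u$, or $K$.
\end{proof}
For $\kappa>0$ and $\delta\ge0$, consider the even function
\begin{align*}
	f^{\alpha,\delta}(t):=\tfrac12\sqrt{t^2+\delta^2}+\kappa\big(1+cb^\alpha(t)\big).
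\end{align*}
The first summand is the profile of the support function of an ellipsoid, or of a segment if $\delta=0$. By Lemma \ref{lemma:Convexity}, the second summand generates origin symmetric bodies that are summands of the ball of radius $\frac32\kappa S_j(K,S^{n-1})$. Thus $f^{\alpha,\delta}$ generates an even valuation $\Phi^{\alpha,\delta}\in\MVal_j$, and
\begin{align}
	\label{eq:Distance}
	d_H(\Phi^{\alpha,\delta}K,\Pi_jK)\le\tfrac12(\delta+3\kappa)S_j(K,S^{n-1}).
\end{align}

\subsection{Behavior on the sum of a ball and a segment}

Fix $\kappa>0$, and set
\begin{align*}
	K^0:=B+[-e_n,e_n],\qquad U:=\{x\in S^{n-1}:x_n>0,~|x'|<\tfrac12\}.
\end{align*}
\begin{proposition}
	\label{proposition:Template}
	Let $j+2\le i\le n$. The function $g^\alpha:=S_{i-1}(\Phi^{\alpha,0}K^0)*f^{\alpha,0}$ is smooth on $U$ and satisfies
	\begin{align*}
		\lim_{\alpha\rightarrow0}\Box g^\alpha(e_n)=-\infty.
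	\end{align*}
\end{proposition}
\begin{proof}
	All constants in this proof are independent of $\alpha$. The measure $S_j(K^0)$ is the sum of the spherical Lebesgue measure and a positive multiple of the uniform measure on the equator $S^{n-1}\cap e_n^\perp$. Thus $\Pi_jK^0=c_0B+c_1\D$ with $c_0,c_1>0$. Lemma \ref{lemma:Convexity} implies
	\begin{align*}
		\Phi^{\alpha,0}K^0=c_1\D+N_\alpha,\qquad\text{where}~N_\alpha\in\K^\infty_+,\quad D^2h_{N_\alpha}\le c_2I.
	\end{align*}
	In particular, $N_\alpha$ is a summand of $c_2B$. Expanding $\nu_\alpha:=S_{i-1}(\Phi^{\alpha,0}K^0)$ multilinearly, we obtain
	\begin{align}
		\label{eq:Expansion}
		0\le\nu_\alpha-c_1^{i-1}S_{i-1}(\D)\le c_3\sum_{l=0}^{i-2}S_l(\D).
	\end{align}
	Hence the total mass of $\nu_\alpha$ is bounded. Moreover, $\nu_\alpha$ has a smooth density $p_\alpha$ away from $\pm e_n$, and $p_\alpha$ is uniformly bounded on $\{|x_n|\le\frac12\}$ by \eqref{eq:Disk}.

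	We consider the three summands of $f^{\alpha,0}$ separately. For $u\in U$, the great sphere $S^{n-1}\cap u^\perp$ is contained in $\{|x_n|<\frac12\}$. The part of $\nu_\alpha$ outside this band therefore contributes a linear function to the cosine transform on $U$. The classical relation between the cosine and the Radon transform now shows that $\nu_\alpha*|\cdot|$ is smooth on $U$, with
	\begin{align*}
		\Box(\nu_\alpha*|\cdot|)(e_n)=2\int_{S^{n-1}\cap e_n^\perp}p_\alpha=O(1).
	\end{align*}
	Similarly, $\Box(\nu_\alpha*1)=(n-1)\nu_\alpha(S^{n-1})=O(1)$.

	It remains to consider $\Box(\nu_\alpha*b^\alpha)(e_n)=\int\Box b^\alpha_{e_n}\,d\nu_\alpha$. By \eqref{eq:Disk}, the right hand side of \eqref{eq:Expansion} gives mass $O(\alpha^{n+1-i})$ to $\{|x'|\le\alpha\}$. As $m=n-1-j$, the first estimate in \eqref{eq:Bump} implies
	\begin{align*}
		\int_{S^{n-1}}\Box b^\alpha_{e_n}\,d\nu_\alpha=c_1^{i-1}\int_{S^{n-1}}\Box b^\alpha_{e_n}\,dS_{i-1}(\D)+O(\alpha^{j+2-i}).
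	\end{align*}
	If $i\le n-1$, then \eqref{eq:Disk}, \eqref{eq:Bump}, and the substitution $x'=\alpha y$ give
	\begin{align*}
		\int_{S^{n-1}}\Box b^\alpha_{e_n}\,dS_{i-1}(\D)=\alpha^{j+1-i}\left(\frac{2(n-i)}{n-1}\int_{\R^{n-1}}w(y)|y|^{1-i}dy+O(\alpha^2)\right).
	\end{align*}
	If $i=n$, the same integral equals $\alpha^{j+1-i}\big(2\vol_{n-1}(\D)w(0)+O(\alpha^2)\big)$. In both cases the leading coefficient is negative, by \eqref{eq:Sign} and $w(0)<0$ respectively. Since $j+1-i<0$, the claim follows.
\end{proof}

\subsection{Proof of the failure of the inequality}

\begin{proof}[Proof of Theorem \ref{maintheorem:Counterexample}]
	By \eqref{eq:Distance}, we can fix $\kappa>0$ such that the required estimate for the distance holds for all $\alpha$ and all small $\delta$. By Proposition \ref{proposition:Template}, we can then fix $\alpha$ and a non-negative function $\chi\in C_c^\infty(U)$ such that for all $j+2\le i\le n$,
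	\begin{align}
		\label{eq:Weak}
		\int_{S^{n-1}}\big(S_{i-1}(\Phi^{\alpha,0}K^0)*f^{\alpha,0}\big)\,\Box\chi\,dx<0.
	\end{align}

	We first pass to smooth data. Let $K^\delta:=B+Z^\delta$, where $Z^\delta$ is the Minkowski average of the rotated copies of $[-e_n,e_n]$ with respect to a smooth probability density on $\SO(n)$ supported within distance $\delta$ of the identity. Then $K^\delta\in\K_+^\infty$ and $K^\delta\rightarrow K^0$ for $\delta\rightarrow0$. For small $\delta$, the function $h_{Z^\delta}$ is linear on $U$, so $D^2h_{K^\delta}=I$ on $U$. As area measures are weakly continuous and $f^{\alpha,\delta}\rightarrow f^{\alpha,0}$ uniformly, \eqref{eq:Weak} remains valid for
	\begin{align*}
		f:=f^{\alpha,\delta},\qquad\Phi:=\Phi^{\alpha,\delta},\qquad K:=K^\delta
	\end{align*}
	if $\delta>0$ is small enough. Note that $f$ is smooth. We show that $\Phi$ has the desired property.

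	Let $j+2\le i\le n$, and set $M:=\Phi K\in\K^\infty_+$ and $g:=S_{i-1}(M)*f\in C^\infty(S^{n-1})$. Then $\int\chi\,\Box g\,dx<0$, so there is $x_0\in U$ with $\Box g(x_0)<0$. For an orthonormal basis $\xi_1,\dots,\xi_{n-1}$ of $x_0^\perp$, we have
	\begin{align*}
		\sum_{a=1}^{n-1}\md(\xi_a\otimes\xi_a,D^2h_K(x_0)[j-2],D^2g(x_0),I[m])=\md(D^2g(x_0),I[n-2])=\frac{\Box g(x_0)}{n-1}<0.
	\end{align*}
	Thus Lemma \ref{lemma:Oscillation} applies. Let $(\phi_k)_k$ be the resulting sequence, let $K_{k,s}$ be the body with support function $h_K+s\phi_k$ for small $|s|$, and set
	\begin{align*}
		F_k(s):=V(\Phi K_{k,s}[i],B[n-i]).
	\end{align*}
	This is a positive multiple of $V_i(\Phi K_{k,s})$, and $F_k(0)>0$ does not depend on $k$. If $\dot h_k$ and $\ddot h_k$ denote the first two derivatives of $h_{\Phi K_{k,s}}$ in $s=0$, then
	\begin{align*}
		F_k'(0)&=iV(\dot h_k,M[i-1],B[n-i]),\\
		F_k''(0)&=iV(\ddot h_k,M[i-1],B[n-i])+i(i-1)V(\dot h_k,\dot h_k,M[i-2],B[n-i]).
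	\end{align*}
	By \eqref{eq:FirstVariation},
	\begin{align*}
		\dot h_k(u)=j\int_{S^{n-1}}\phi_k\,\md(D^2h_K[j-1],D^2f_u,I[m])\,dx.
	\end{align*}
	The kernel is smooth in $(u,x)$ and $\phi_k\rightarrow0$ uniformly, so $\dot h_k\rightarrow0$ in $C^2(S^{n-1})$. Hence $F_k'(0)$ and the second term of $F_k''(0)$ tend to $0$. For the first term, we apply \eqref{eq:SecondVariation} to $f_u$ and integrate in $u$ with respect to $S_{i-1}(M)$, which gives
	\begin{align*}
		V(\ddot h_k,M[i-1],B[n-i])=j(j-1)V(\phi_k,\phi_k,K[j-2],g,B[m]).
	\end{align*}
	This has a positive limit by Lemma \ref{lemma:Oscillation}. Consequently, $(\log F_k)''(0)>0$ for large $k$. For such $k$ and small $s>0$, the bodies $K_\pm:=K_{k,\pm s}$ satisfy $K=\frac12(K_++K_-)$ and
	\begin{align*}
		V_i(\Phi K)^2<V_i(\Phi K_+)\,V_i(\Phi K_-).
	\end{align*}
	By the inequality of arithmetic and geometric means, $\frac12K_+$ and $\frac12K_-$ violate \eqref{eq:BM}.
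\end{proof}

\end{document}
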